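\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\res}{res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

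\title[Periodic Operators and Spectral Operators of Scalar Type]
{A Resolvent Criterion for Periodic Differential Operators to be
Spectral Operators of Scalar Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the spectral operators of scalar type among periodic
ordinary differential operators on the line of any order, with complex
matrix coefficients that are locally integrable or distributional and a
constant, invertible, diagonalizable leading coefficient. Such an operator
$H$ is spectral of scalar type if and only if
$\|(H-z)^{-1}\|\le C/\dist(z,\sigma(H))$, and if and only if its monodromy
matrix obeys an explicit estimate. The Gesztesy--Tkachenko criterion is the
case of a scalar Hill operator with an $L^2_{\loc}$ potential.

For Hill operators with $H^{-1}_{\loc}$ potentials and Dirac operators with
$L^1_{\loc}$ potentials, the condition at high energy reduces to one
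inequality between the periodic, antiperiodic, and Dirichlet eigenvalues.
As an application, the Kronig--Penney operator is spectral of scalar type
for every coupling constant with positive real part, and for no nonzero
imaginary one.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Our purpose is to determine which periodic differential operators
\begin{equation}\label{1.1}
H=AD^n+\sum_{k=0}^{n-1}p_k(x)D^k,\qquad D=-i\frac{d}{dx},
\end{equation}
in $L^2(\R)^m$ are spectral operators of scalar type in Dunford's sense.
The order $n$ and the size $m$ are arbitrary, $A$ is an invertible
diagonalizable matrix, and the $p_k$ are complex, periodic, and locally
integrable. Distributional coefficients are also admitted (Hypothesis
\ref{h2.1}). We begin with some background.

An operator is spectral of scalar type if it equals
$\int\lambda\,dE(\lambda)$ for a countably additive measure $E$ whose values
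are projections, not necessarily orthogonal ones (see \cite{DS} and Appendix
\ref{A}). For \eqref{1.1} this amounts to the unconditional convergence of
the Bloch expansion. McGarvey \cite{Mc65}, \cite{Mc65a} reduced the question
to the fiber operators $H(t)$: all sums of their Riesz projections must be
bounded uniformly in the quasimomentum $t$. Gasymov's examples \cite{Ga80}
show that this can fail for very simple analytic coefficients. For the
scalar Hill operator $-d^2/dx^2+V$ with $V\in L^2_{\loc}(\R)$, Gesztesy and
Tkachenko \cite{GT09} solved the problem. They gave analytic criteria in
terms of the monodromy matrix, and a geometric one involving the distances
from the critical points of the discriminant to the spectrum.

Later work has gone in two directions. For the single fibers $H(0)$ and
$H(\pi)$, Riesz basis criteria were found by Gesztesy and Tkachenko
\cite{GT12} and by Djakov and Mityagin \cite{DM12}; the latter paper covers
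$H^{-1}_{\loc}$ potentials and Dirac operators with $L^2_{\loc}$ potentials.
These criteria do not decide whether $H$ is spectral. On the whole line,
Veliev obtained sufficient conditions for spectrality at high energy of Hill
operators \cite{Ve13}, and a criterion for it in the Mathieu case
\cite{Ve20}. He also gave sufficient conditions for spectrality, or for
spectrality at high energy, of systems \cite{Ve16}, of scalar operators of
higher order \cite{Ve25}, and of Dirac operators \cite{Ve26}. In the last
three papers, odd order or a drift term keeps the large eigenvalues of $H(t)$
simple. We know of no earlier counterpart of the criterion of \cite{GT09} for
systems, for higher order, or for singular potentials.

We prove such a criterion, with no assumption on multiplicities. It has
several equivalent forms. One is an estimate of the monodromy matrix that
specializes to the analytic criterion of \cite{GT09}. Another is the linear
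resolvent growth condition
\begin{equation}\label{LRG}
\|(H-z)^{-1}\|\le \frac{C}{\dist(z,\sigma(H))},\qquad z\in\C\setminus\sigma(H).
\end{equation}
The sufficiency of \eqref{LRG} appears to be new even for Hill operators with
smooth potentials. For general operators it is false, even for rank one
perturbations of unitary operators \cite{NT02}. Positive results in other
settings can be found in \cite{BN99} and \cite{DEY18}, and Minkin \cite{Mi06}
related resolvent growth to Birkhoff regularity on a finite interval. For
Hill and Dirac operators we also obtain a geometric criterion whose high
energy part involves only three sequences of eigenvalues.

The proof rests on a square function estimate for the resolvents of $H(t)$.
It holds for all admissible coefficients, uniformly in $t$, and replaces
eigenfunction asymptotics. The principle that Bessel inequalities and bounded
individual projections yield unconditional expansions is not ours. It
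underlies Il'in's method \cite{Il83}, \cite{Lo92}, and it is used in
\cite{GT09}.

Section \ref{s2} sets up the Floquet theory, and Section \ref{s3} states the
results. Section \ref{s4} contains the estimates for $H(t)$. Necessity is
proved in Section \ref{s5} and sufficiency in Section \ref{s6}. Section
\ref{s7} treats Hill and Dirac operators, and Section \ref{s8} contains some
remarks. The classical theorems we use are stated in Appendix \ref{A}.

\section{Preliminaries on Periodic Systems and Floquet Theory}\label{s2}

Scalar products are linear in the second factor, $\|\cdot\|_p$ is the norm of
$L^p([0,\pi])$, and $\bullet$ denotes the derivative in $z$. The letters
$C,c$ stand for positive constants that may depend on the coefficients, but
not on $t$, the spectral parameter, or the functions being estimated. We
write $a\asymp b$ if $cb\le a\le Cb$.

\begin{hypothesis}\label{h2.1}
Let $m,n\in\N$ and $N=mn$. The matrix $A\in\C^{m\times m}$ is invertible and
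diagonalizable, and $q_{j,k}\in L^1_{\loc}(\R)^{m\times m}$,
$0\le k\le j\le n-1$, are $\pi$-periodic.
\end{hypothesis}

Define quasi-derivatives (cf.\ \cite{Ze75}) and the expression $L$ by
\begin{equation}\label{2.1}
y^{[0]}=y,\qquad y^{[j+1]}=Dy^{[j]}-\sum_{k=0}^jq_{j,k}y^{[k]},\qquad
Ly=Ay^{[n]},
\end{equation}
and put $\by=(y^{[0]},\dots,y^{[n-1]})^\top\in\C^N$. The operator $H$ acts as
$L$ on those $y\in L^2(\R)^m$ with $\by\in AC_{\loc}(\R)^N$ and
$Ly\in L^2(\R)^m$.

If $q_{j,k}=0$ for $j<n-1$, we get \eqref{1.1}. Other choices produce
distributional coefficients \cite{SS99}, \cite{MS16}. Two cases will be
singled out.

\emph{Hill operators.} Let $V=w'+V_0$ with $\pi$-periodic
$w\in L^2_{\loc}(\R)$ and $V_0\in L^1_{\loc}(\R)$. Every $\pi$-periodic
$V\in H^{-1}_{\loc}(\R)$ has this form. The choice $m=1$, $n=2$, $A=1$,
$q_{1,1}=-q_{0,0}=iw$, $q_{1,0}=w^2-V_0$ gives
\begin{equation}\label{Hill}
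Ly=-y''+Vy.
\end{equation}

\emph{Dirac operators.} Here $m=2$, $n=1$, and
\begin{equation}\label{Dirac}
L=\begin{pmatrix}1&0\\0&-1\end{pmatrix}D+
\begin{pmatrix}0&V_1\\V_2&0\end{pmatrix},\qquad
V_1,V_2\in L^1_{\loc}(\R)\ \text{ $\pi$-periodic}.
\end{equation}

Let $\iota_j\colon\C^m\to\C^N$, $0\le j\le n-1$, be the embedding as the
$j$th block. The equation $(L-z)y=f$ is equivalent to
\begin{gather}
D\by=(B(z)+Q)\by+\iota_{n-1}A^{-1}f,\label{sys}\\
B(z)=\sum_{j=0}^{n-2}\iota_j\iota_{j+1}^*+z\,\iota_{n-1}A^{-1}\iota_0^*,
\qquad Q=\sum_{k\le j}\iota_jq_{j,k}\iota_k^*.\notag
\end{gather}
Let $Y(z,x)$ be the fundamental matrix of the homogeneous system with
$Y(z,0)=I$. The monodromy matrix and its characteristic polynomial are
\[
M(z)=Y(z,\pi),\qquad F(z,\rho)=\det(\rho I-M(z)).
\]
Since derivatives of different orders scale differently, we introduce
\[
\kappa=\kappa(z)=\max\{1,|z|^{1/n}\},\qquad
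T=T(z)=\diag(I_m,\kappa I_m,\dots,\kappa^{n-1}I_m),
\]
and set $\|X\|_z=\|T(z)^{-1}XT(z)\|$ for $X\in\C^{N\times N}$.

For $t\in[0,2\pi]$, let $H(t)$ act as $L$ in $L^2([0,\pi])^m$ with the
boundary condition $\by(\pi)=e^{it}\by(0)$. When $t$ is fixed, functions on
$[0,\pi]$ are extended to $\R$ by $f(x+\pi)=e^{it}f(x)$. The eigenvalues of
$H(t)$ are the zeros of $F(\cdot,e^{it})$. At all other points, variation of
constants gives
\begin{equation}\label{res}
R(t,z):=(H(t)-z)^{-1}
=e^{it}\Phi(z)\big(e^{it}I-M(z)\big)^{-1}\Psi(z)+R_0(z),
\end{equation}
where
\begin{align*}
\Phi(z)\bc&=\iota_0^*Y(z,\cdot)\bc,\qquad
\Psi(z)f=i\int_0^\pi Y(z,s)^{-1}\iota_{n-1}A^{-1}f(s)\,ds,\\
(R_0(z)f)(x)&=-i\,\iota_0^*Y(z,x)\int_x^\pi
Y(z,s)^{-1}\iota_{n-1}A^{-1}f(s)\,ds.
\end{align*}
By Gronwall's inequality, $M$, $\Phi$, $\Psi$, and $R_0$ are entire of
exponential type. The map $\Phi(z)$ is injective, since $y=0$ implies
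$\by=0$. Lemma \ref{l4.1} will show that $F(\cdot,e^{it})\not\equiv0$, so
$\sigma(H(t))$ is discrete. We write
\[
P(t,\lambda)=-\res_{z=\lambda}R(t,z),\qquad \lambda\in\sigma(H(t)),
\]
for the Riesz projections. An eigenvalue is \emph{semisimple} if it is a
simple pole of $R(t,\cdot)$.

Let $J=\sum_j\iota_j\iota_{n-1-j}^*$. Replacing $(A,Q)$ by $(A^*,JQ^*J)$
gives an expression $L^+$ which again satisfies Hypothesis \ref{h2.1}. We
mark the associated objects by $+$. Since $B^+(\bar z)=JB(z)^*J$, we have
$Y^+(\bar z,x)=J(Y(z,x)^*)^{-1}J$. Moreover, if $(L-z)y=f$ and
$(L^+-\bar z)v=g$, then \eqref{sys} yields
$\frac{d}{dx}(J\mathbf v,\by)=i(v,A^{-1}f)-i(g,A^{-1}y)$ pointwise.
These two identities imply
\begin{equation}\label{adj}
\Psi(z)^*=-i(A^*)^{-1}\Phi^+(\bar z)J,\qquad
R(t,z)^*=(A^*)^{-1}R^+(t,\bar z)A^*.
\end{equation}
In particular, $\Psi(z)$ is surjective.

The Gel'fand transform \cite{Ge50},
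$(\cG f)(x,t)=\sum_{j\in\Z}e^{-ijt}f(x+j\pi)$, maps $L^2(\R)^m$ unitarily
onto $L^2([0,2\pi];dt/2\pi;L^2([0,\pi])^m)$. Its inverse is averaging over
$t$. The next lemma is classical for regular coefficients \cite{Ro63},
\cite{Mc65}. A proof in the present generality is given at the end of
Section \ref{s4}.

\begin{lemma}\label{l2.2}
$H$ is closed and densely defined, and $\sigma(H)$ equals
$\Sigma:=\bigcup_t\sigma(H(t))$. For $z\notin\Sigma$,
\begin{equation}\label{di}
\cG(H-z)^{-1}\cG^{-1}=\int^\oplus_{[0,2\pi]}R(t,z)\,\frac{dt}{2\pi},\qquad
\|(H-z)^{-1}\|=\max_t\|R(t,z)\|.
\end{equation}
\end{lemma}

\section{Principal Results}\label{s3}

Hypothesis \ref{h2.1} is assumed from now on.

\begin{theorem}\label{t3.1}
The following assertions are equivalent.
\begin{enumerate}
\item[$(i)$] $H$ is a spectral operator of scalar type.
\item[$(ii)$] $H$ is similar to a normal operator.
\item[$(iii)$] $H$ satisfies the resolvent estimate \eqref{LRG}.
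\item[$(iv)$] All eigenvalues of all $H(t)$ are semisimple, and
$\sup_{t,\lambda}\|P(t,\lambda)\|<\infty$.
\item[$(v)$] For $|\rho|=1$, all poles $\lambda$ of
$z\mapsto(\rho I-M(z))^{-1}$ are simple, and
\begin{equation}\label{3.1}
\Big\|\res_{z=\lambda}\,(\rho I-M(z))^{-1}\Big\|_\lambda
\le C\kappa(\lambda)^{n-1}
\end{equation}
with $C$ independent of $\rho$ and $\lambda$.
\end{enumerate}
\end{theorem}

The equivalence of $(i)$ and $(ii)$ is Wermer's theorem and holds for every
operator. The point is that each of $(iii)$--$(v)$ is also equivalent to
them.

\begin{corollary}\label{c3.2}
$H$ is similar to a self-adjoint operator if and only if
$\sigma(H)\subseteq\R$ and $\|(H-z)^{-1}\|\le C/|\Im z|$ for
$z\in\C\setminus\R$.
\end{corollary}

If the eigenvalues of $H(t)$ are generically simple, $(v)$ becomes a single
inequality between entire functions. Here $\adj$ denotes the adjugate matrix.

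\begin{theorem}\label{t3.3}
Suppose that all zeros of $F(\cdot,e^{it})$ are simple for a dense set of
$t$. Then $H$ is a spectral operator of scalar type if and only if
\begin{equation}\label{3.2}
\|\adj(\rho I-M(\lambda))\|_\lambda
\le C\kappa(\lambda)^{n-1}|F^\bullet(\lambda,\rho)|
\quad\text{whenever } |\rho|=1,\ F(\lambda,\rho)=0.
\end{equation}
\end{theorem}

For the operators \eqref{Hill} and \eqref{Dirac} one has $\det M=1$. With
$\Delta=\frac12\tr M$, the spectrum is $\sigma(H)=\Delta^{-1}([-1,1])$. The
Dirichlet problem is $y(0)=y(\pi)=0$ for \eqref{Hill}, and $y_1(0)=y_2(0)$,
$y_1(\pi)=y_2(\pi)$ for \eqref{Dirac}. Let $k\in\N$ in the first case and
$k\in\Z$ in the second. For large $|k|$, the set
$\{\zeta^n:|\zeta-k|\le1/4\}$ contains exactly one Dirichlet eigenvalue
$\mu_k$ and exactly two zeros $\lambda_k^\pm$ of $\Delta^2-1$, counted with
multiplicity (see Section \ref{s7}). The $\lambda_k^\pm$ are periodic or
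antiperiodic eigenvalues.

\begin{theorem}\label{t3.4}
Let $H$ be a Hill operator \eqref{Hill} or a Dirac operator \eqref{Dirac}.
The following assertions are equivalent.
\begin{enumerate}
\item[$(i)$] $H$ is a spectral operator of scalar type.
\item[$(ii)$] For all $\lambda\in\sigma(H)$,
\begin{equation}\label{3.3}
\|M(\lambda)-\Delta(\lambda)I\|_\lambda
\le C\kappa(\lambda)^{n-1}|\Delta^\bullet(\lambda)|.
\end{equation}
\item[$(iii)$] Both of the following hold.

$(a)$ Every zero $\lambda\in\sigma(H)$ of $\Delta^\bullet$ is simple and
satisfies $M(\lambda)=\pm I$.

$(b)$ For all sufficiently large $|k|$,
\begin{equation}\label{3.4}
|\mu_k-\lambda_k^+|+|\mu_k-\lambda_k^-|
\le C\,|\Re(\lambda_k^+-\lambda_k^-)|.
\end{equation}
\end{enumerate}
If $(b)$ holds, then $(a)$ holds automatically for large $|\lambda|$, and so
concerns only finitely many points.
\end{theorem}

\begin{remark}
Take $w=0$ and $V\in L^2_{\loc}(\R)$ in \eqref{Hill}. In the notation of
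\cite{GT09}, the entries of $M-\Delta I$ are $\pm\Delta_-$, $i\phi(\cdot,\pi)$,
and $-i\theta'(\cdot,\pi)$. Thus \eqref{3.3} consists of the three estimates
of \cite[Theorem 3.6]{GT09}. Condition \eqref{3.4} replaces the inequalities
of \cite[Theorem 3.7]{GT09}, whose denominators are distances from critical
points of $\Delta$ to $\sigma(H)$ and require knowledge of the spectral arcs.
\end{remark}

\begin{corollary}\label{c3.6}
Let $H=-d^2/dx^2+a\sum_{j\in\Z}\delta(x-j\pi)$ with $a\in\C\setminus\{0\}$.
Then $H$ is a spectral operator of scalar type if and only if $\Re a\ne0$ and
$\Delta^\bullet$ has no zeros in $\sigma(H)$. This is the case for every $a$
with $\Re a>0$.
\end{corollary}

\section{Spectral Properties of the Operators $H(t)$}\label{s4}

We first diagonalize the constant part of \eqref{sys}. For $|z|\ge1$ let
\[
\cZ(z)=\{\zeta\in\C:\alpha\zeta^n=z\text{ for some }\alpha\in\sigma(A)\}.
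\]
Then $T^{-1}B(z)T=\kappa B(z/|z|)$. This matrix has the eigenvector
$(e,(\zeta/\kappa)e,\dots,(\zeta/\kappa)^{n-1}e)^\top$ with eigenvalue
$\zeta$ whenever $Ae=\alpha e$ and $\alpha\zeta^n=z$. Let $e$ run through a
fixed eigenbasis of $A$, and let $W(z)$ be the matrix with these $N$ vectors
as columns. For fixed $e$, the numbers $\zeta/\kappa$ are the $n$th roots of
a number of modulus $1/|\alpha|$. Hence $\|W(z)^{\pm1}\|\le C$ by
Vandermonde's formula. For $u=W^{-1}T^{-1}\by$, the system \eqref{sys} reads
\begin{equation}\label{4.1}
Du=\big(Z+\widetilde Q(x)\big)u+\kappa^{1-n}\Gamma f,\qquad
Z=\diag(\zeta_1,\dots,\zeta_N),\quad\zeta_j\in\cZ(z).
\end{equation}
Here $\Gamma$ is constant in $x$, $\|\Gamma\|\le C$, and $|y|\le C|u|$. The
blocks of $T^{-1}QT$ are $\kappa^{k-j}q_{j,k}$ with $k\le j$. So there is a
periodic $h\in L^1_{\loc}(\R)$, independent of $z$, that majorizes
$\|T^{-1}QT\|$ and $\|\widetilde Q\|$ for both $L$ and $L^+$. By absolute
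continuity of the integral,
\[
\eta(b):=\sup_x\int_\R e^{-b|x-s|}h(s)\,ds\to0\qquad(b\to\infty).
\]
Fix $b_0\ge2$ with $\eta(b_0)\le1/2$ and put
\[
\Omega=\{z\in\C:|z|\ge1,\ |\Im\zeta|\ge b_0\text{ for all }\zeta\in\cZ(z)\}.
\]
The corresponding set for $L^+$ is the complex conjugate of $\Omega$.

If $e^{i\theta}\notin\R\,\sigma(A)$, then $\cZ(e^{i\theta})$ contains no real
number, so $re^{i\theta}\in\Omega$ for large $r$. Thus \emph{all but finitely
many rays from the origin eventually lie in $\Omega$}.

For $\pm\Im\zeta>0$ let $g_\zeta(x)=\pm ie^{i\zeta x}\chi_{(0,\infty)}(\pm x)$.
If $v\in L^1_{\loc}$ is quasi-periodic, then $g_\zeta*v$ is the only bounded
solution of $(D-\zeta)u=v$.

\begin{lemma}\label{l4.1}
Let $z\in\Omega$. Then $z\notin\Sigma$, and for all $t$ and $f$,
\begin{gather}
\|R(t,z)\|_{\rm HS}\le C\kappa^{1-n},\label{4.2}\\
\kappa^{2n-2}\|R(t,z)f\|_2^2\le C\int_0^\pi(1+h(x))
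\sum_{\zeta\in\cZ(z)}|(g_\zeta*f)(x)|^2\,dx,\label{4.3}
\end{gather}
where $\|\cdot\|_{\rm HS}$ is the Hilbert--Schmidt norm.
\end{lemma}

\begin{proof}
Let $G$ be convolution with $\diag(g_{\zeta_1},\dots,g_{\zeta_N})$, acting on
quasi-periodic functions. Its kernel has norm at most $e^{-b_0|x-s|}$. By
periodicity and Fubini's theorem,
\[
\|Gv\|_\infty\le C\|v\|_1,\qquad
\|G\widetilde Qv\|_\infty\le\tfrac12\|v\|_\infty,\qquad
\|\widetilde QGv\|_1\le\tfrac12\|v\|_1.
\]
A quasi-periodic $u$ solves \eqref{4.1} if and only if
$u=u_0+G\widetilde Qu$, where $u_0=\kappa^{1-n}G\Gamma f$. This equation has
exactly one solution, and
$\|u\|_\infty\le2\|u_0\|_\infty\le C\kappa^{1-n}\|f\|_2$. So
$z\notin\sigma(H(t))$, and each functional $f\mapsto(R(t,z)f)_j(x)$ has norm
at most $C\kappa^{1-n}$. Integrating the squares of these norms over $x$ gives
\eqref{4.2}.

Next, $v=\widetilde Qu$ satisfies $v=\widetilde Qu_0+\widetilde QGv$, so
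$\|v\|_1\le2\|hu_0\|_1$. Therefore
\[
\|u\|_2^2\le2\|u_0\|_2^2+C\|hu_0\|_1^2\le C\int_0^\pi(1+h)|u_0|^2\,dx.
\]
Since $\Gamma$ is constant and bounded, this implies \eqref{4.3}.
\end{proof}

Let $\cW$ be the finite set of all $\omega$ with $\omega^n=\alpha/\alpha'$
for some $\alpha,\alpha'\in\sigma(A)$. It is invariant under
$\omega\mapsto1/\omega$, and $\cZ(z)\subseteq\cW\zeta$ for each
$\zeta\in\cZ(z)$. Put $b_1=b_0\max_{\omega\in\cW}|\omega|$. The following
lemma is the central estimate.

\begin{lemma}\label{l4.2}
There is a countable family of points $z_\nu\in\Omega$ with the following
properties, where $r_\nu=\kappa(z_\nu)^{n-1}$.
\begin{enumerate}
\item[$(i)$] The discs $D_\nu=\{\lambda:|\lambda-z_\nu|\le Cr_\nu\}$ cover
$\Sigma$, and each contains at most $C'$ eigenvalues of $H(t)$, with $C'$
independent of $\nu$ and $t$.
\item[$(ii)$] For all $t$ and all $f\in L^2([0,\pi])^m$,
\begin{equation}\label{sq}
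\sum_\nu r_\nu^2\big(\|R(t,z_\nu)f\|_2^2+\|R(t,z_\nu)^*f\|_2^2\big)
\le C\|f\|_2^2.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Set $z_\nu=\alpha(k+ib_1)^n$ for $\nu=(\alpha,k)$, where
$\alpha\in\sigma(A)$, $k\in\Z$, $|k|\ge k_0$. The elements of $\cZ(z_\nu)$
have the form $\omega(k+ib_1)$ with $\omega\in\cW$. Their imaginary parts
have modulus $|\omega|b_1\ge b_0$ if $\omega$ is real, and modulus tending to
infinity with $|k|$ otherwise. So all $z_\nu$ lie in $\Omega$ if $k_0$ is
large.

$(i)$ By Lemma \ref{l4.1}, each large $\lambda\in\Sigma$ equals
$\alpha\zeta^n$ with $\alpha\in\sigma(A)$ and $|\Im\zeta|<b_0$. If $k$ is an
integer nearest to $\Re\zeta$, then
$|\lambda-z_{(\alpha,k)}|\le C|k|^{n-1}\le Cr_{(\alpha,k)}$. The bounded
remainder of $\Sigma$ is covered by enlarging $C$. By Weyl's inequality (A3)
and \eqref{4.2},
\[
\sum_{\lambda\in\sigma(H(t))}|\lambda-z_\nu|^{-2}
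\le\|R(t,z_\nu)\|^2_{\rm HS}\le Cr_\nu^{-2},
\]
which bounds the number of eigenvalues in $D_\nu$.

$(ii)$ In view of \eqref{4.3}, the terms with $R(t,z_\nu)f$ are controlled
once we show, for each $\omega\in\cW$ and each $x$, that
\begin{equation}\label{4.5}
\sum_\zeta|(g_\zeta*f)(x)|^2\le C\|f\|_2^2.
\end{equation}
Here $\zeta$ runs over the points $\omega(k+ib_1)$, $k\in\Z$, with
$|\Im\zeta|\ge b_0$. If $\Im\zeta\ge b_0$, then
\[
(g_\zeta*f)(x)=i\int_0^\infty e^{i(\zeta-i)s}\,e^{-s}f(x-s)\,ds,
\]
and $e^{-s}f(x-s)$ has norm at most $C\|f\|_2$ in $L^2(0,\infty)$. The points
$\zeta-i$ have imaginary part at least $1$ and lie on a line with spacing
$|\omega|$. A square of side $\ell$ standing on the real axis therefore
contains none of them if $\ell<1$, and at most $C\ell$ of them if $\ell\ge1$.
Carleson's theorem (A2) bounds this part of the sum. The part with
$\Im\zeta\le-b_0$ is symmetric, and \eqref{4.5} follows.

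The same argument applies to $L^+$ at the points $\bar z_\nu$, whose roots
are the conjugates of those above. By \eqref{adj}, this controls the terms
with $R(t,z_\nu)^*f$.
\end{proof}

To relate $P(t,\lambda)$ to the monodromy matrix, we compare an eigenfunction
with its initial data. This is not immediate, because the equation may also
have solutions that grow like $e^{c\kappa x}$.

\begin{lemma}\label{l4.3}
If $M(\lambda)\bc=e^{it}\bc$, then
$\|\Phi(\lambda)\bc\|_2\asymp|T(\lambda)^{-1}\bc|$.
\end{lemma}

\begin{proof}
For bounded $\lambda$ this follows from the continuity and injectivity of
$\Phi(\lambda)$. Let $|\lambda|$ be large, $\bc\ne0$, and
$y=\Phi(\lambda)\bc$. Then $u$ solves \eqref{4.1} with $f=0$, and $|u|$ is
periodic. Since $\lambda\notin\Omega$, some $\zeta\in\cZ(\lambda)$ has
$|\Im\zeta|<b_0$. As $\cZ(\lambda)\subseteq\cW\zeta$, every $\zeta_j$
satisfies either $|\Im\zeta_j|\le b_1$ or $|\Im\zeta_j|\ge c\kappa$. Split
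$u=(u_1,u_2)$ accordingly.

Each component of $u_2$ is a convolution $g_{\zeta_j}*(\widetilde Qu)_j$, so
$\|u_2\|_\infty\le\eta(c\kappa)\|u\|_\infty$. For $u_1$ we have
$(|u_1|^2)'\le2(b_1+h)(|u_1|^2+\|u_2\|_\infty^2)$. Gronwall's inequality on
$[x_0,x_0+\pi]$ gives
\[
\|u\|_\infty\le C|u(x_0)|+C\eta(c\kappa)\|u\|_\infty,\qquad x_0\in\R.
\]
For large $\kappa$ the last term can be absorbed. Hence
\begin{equation}\label{4.6}
|T^{-1}\by(x)|\asymp|T^{-1}\bc|,\qquad x\in\R,
\end{equation}
which proves the upper bound for $\|y\|_2$.

For the lower bound, let $v(s)=T^{-1}\by(x_0+s/\kappa)$, $0\le s\le1$, and
$\theta=\lambda/|\lambda|$. Then $v'=iB(\theta)v$, up to a perturbation of
the coefficient matrix whose $L^1$ norm is at most
$\int_{x_0}^{x_0+1/\kappa}h\,dx$. Hence
$v(s)=e^{isB(\theta)}v(0)+o(1)|v(0)|$ as $\kappa\to\infty$, uniformly in $s$
and $x_0$. Since $\iota_0^*B(\theta)^j=\iota_j^*$ for $0\le j\le n-1$, the
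function $\iota_0^*e^{isB(\theta)}\bd$ vanishes identically only for $\bd=0$.
By compactness, its norm in $L^2(0,1)$ is at least $c|\bd|$ for all
$|\theta|=1$. Together with \eqref{4.6}, this yields
\[
\int_0^1|y(x_0+s/\kappa)|^2\,ds\ge c\,|T^{-1}\bc|^2.
\]
Integrate over $x_0\in[0,\pi]$ and use the periodicity of $|y|$.
\end{proof}

\begin{lemma}\label{l4.4}
At each $\lambda\in\sigma(H(t))$, the functions $R(t,z)$ and
$(e^{it}I-M(z))^{-1}$ have poles of the same order. If the pole is simple and
$X$ is the residue of the second function, then
\begin{equation}\label{4.7}
\|P(t,\lambda)\|\asymp\kappa(\lambda)^{1-n}\|X\|_\lambda.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{res}, because $\Phi(\lambda)$ is
injective and $\Psi(\lambda)$ is surjective. For a simple pole,
\[
P(t,\lambda)=-e^{it}\Phi(\lambda)X\Psi(\lambda),\qquad
M(\lambda)X=XM(\lambda)=e^{it}X.
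\]
Lemma \ref{l4.3} gives
$\|P(t,\lambda)\|\asymp\|T^{-1}X\Psi(\lambda)\|=\|\Psi(\lambda)^*X^*T^{-1}\|$.
If $\bd$ lies in the range of $X^*$, then $M(\lambda)^*\bd=e^{-it}\bd$, that
is, $M^+(\bar\lambda)J\bd=e^{it}J\bd$. By \eqref{adj} and Lemma \ref{l4.3}
for $L^+$,
\[
\|\Psi(\lambda)^*\bd\|_2\asymp|T^{-1}J\bd|=\kappa^{1-n}|T\bd|.
\]
Thus
$\|P(t,\lambda)\|\asymp\kappa^{1-n}\|TX^*T^{-1}\|=\kappa^{1-n}\|X\|_\lambda$.
\end{proof}

\begin{lemma}\label{l4.5}
There is a countable set $\mathcal D\subset\C$ such that for each
$\lambda\in\Sigma\setminus\mathcal D$ one can find $\theta\in\C$,
$|\theta|=1$, with
\begin{equation}\label{4.8}
\liminf_{\varepsilon\downarrow0}\,
\varepsilon^{-1}\dist(\lambda+\varepsilon\theta,\Sigma)\ge1/N.
\end{equation}
In particular, $\Sigma$ has empty interior.
\end{lemma}

\begin{proof}
Outside a discrete set, the distinct eigenvalues of $M(z)$ are locally given
by at most $N$ holomorphic functions $\rho_j(z)$ \cite[Sect.\ II.1.1]{Ka}.
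None of them is a constant of modulus one, since
$F(\cdot,e^{it})\not\equiv0$. Let $\mathcal D$ consist of that discrete set
and the critical points of the nonconstant branches.

Near $\lambda\in\Sigma\setminus\mathcal D$, the set $\Sigma$ is a union of at
most $N$ regular curves $\{|\rho_j|=1\}$ through $\lambda$. Choose a
direction $\theta$ that makes an angle of at least $\pi/(2N)$ with each of
their tangent lines. Then \eqref{4.8} holds, because
$\sin(\pi/(2N))\ge1/N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l2.2}]
The $L^2(\R)$ solutions of $Ly=zy$ form a finite-dimensional space on which
translation by $\pi$ is unitary. An eigenvector of this translation would
have periodic modulus, so the space is trivial. Hence $H-z$ is injective.

Let $z\notin\Sigma$. By \eqref{res}, $R(t,z)$ is norm continuous in $t$. For
$f\in L^2(\R)^m$, put $f_t=(\cG f)(\cdot,t)$ and $y_t=R(t,z)f_t$. Variation of
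constants gives $\|\by_t\|_\infty\le C_z\|f_t\|_2$, so the integrated form of
\eqref{sys} may be averaged over $t$. It follows that
$y=(2\pi)^{-1}\int_0^{2\pi}y_t\,dt$ lies in the domain of $H$ and satisfies
$(H-z)y=f$. This proves \eqref{di}, the closedness of $H$, and
$\sigma(H)\subseteq\Sigma$. By \eqref{adj}, the adjoint of $(H-z)^{-1}$ is
injective, so $H$ is densely defined.

Finally, each $\lambda\in\Sigma$ is a limit of points $z\notin\Sigma$ by
Lemma \ref{l4.5}, and \eqref{di} gives $\|(H-z)^{-1}\|\ge|z-\lambda|^{-1}$.
Thus $\lambda\in\sigma(H)$.
\end{proof}

\section{Necessary Conditions for $H$ to be a Spectral Operator of Scalar
Type}\label{s5}

Call $t$ \emph{$K$-admissible} if every $\lambda\in\sigma(H(t))$ is
semisimple and $\|P(t,\lambda)\|\le K$.

\begin{lemma}\label{l5.1}
A spectral operator of scalar type satisfies \eqref{LRG}. If $H$ satisfies
\eqref{LRG} with constant $K$, then all but countably many $t$ are
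$NK$-admissible.
\end{lemma}

\begin{proof}
The first claim follows from (A1) and the spectral theorem.

The polynomial $F(\lambda,\cdot)$ is monic, so each $\lambda$ lies in
$\sigma(H(t))$ for only finitely many $t$. Hence
$\sigma(H(t))\cap\mathcal D=\emptyset$ for all but countably many $t$. Take
such a $t$, an eigenvalue $\lambda$ of $H(t)$, and $\theta$ as in Lemma
\ref{l4.5}. By \eqref{di}, \eqref{LRG}, and \eqref{4.8},
\[
\limsup_{\varepsilon\downarrow0}\,
\varepsilon\|R(t,\lambda+\varepsilon\theta)\|\le NK.
\]
So the pole at $\lambda$ is simple, and its residue has norm at most $NK$.
\end{proof}

\section{Sufficient Conditions for $H$ to be a Spectral Operator of Scalar
Type}\label{s6}

\begin{lemma}\label{l6.1}
Let $t$ be $K$-admissible. Then
\begin{equation}\label{6.1}
\sum_{\lambda\in\sigma(H(t))}|(g,P(t,\lambda)f)|\le CK\|f\|_2\|g\|_2,
\qquad f,g\in L^2([0,\pi])^m.
\end{equation}
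The weakly convergent series
$\varphi(H(t))=\sum_\lambda\varphi(\lambda)P(t,\lambda)$ defines a unital
homomorphism, of norm at most $CK$, on the algebra of bounded functions on
$\sigma(H(t))$. For $z\notin\sigma(H(t))$ it sends $(\,\cdot-z)^{-1}$ to
$R(t,z)$.
\end{lemma}

\begin{proof}
Write $R_\nu=R(t,z_\nu)$. If $\lambda\in D_\nu$, semisimplicity gives
$P(t,\lambda)=(\lambda-z_\nu)^2R_\nu P(t,\lambda)R_\nu$. Hence
\[
|(g,P(t,\lambda)f)|\le CK\,r_\nu\|R_\nu^*g\|_2\;r_\nu\|R_\nu f\|_2.
\]
Now \eqref{6.1} follows from Lemma \ref{l4.2} and the Cauchy--Schwarz
inequality.

We next show that $f=0$ if $P(t,\lambda)f=0$ for all $\lambda$. In that case
$(g,R(t,z)f)$ is entire in $z$ for every $g$. By \eqref{res} it is a quotient
of two entire functions of exponential type. By \eqref{4.2} it is bounded on
all but finitely many rays from the origin. So it is constant by (A4).
Differentiating in $z$ gives $R(t,z)^2f=0$, and thus $f=0$.

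Consequently, a bounded operator $S$ is determined by the products
$P(t,\lambda)S$. The remaining claims follow from
$P(t,\lambda)\varphi(H(t))=\varphi(\lambda)P(t,\lambda)$ and
$P(t,\lambda)R(t,z)=(\lambda-z)^{-1}P(t,\lambda)$.
\end{proof}

\begin{lemma}\label{l6.2}
Suppose that the $K$-admissible $t$ are dense in $[0,2\pi]$. Then every $t$
is $CK$-admissible, and $H$ is similar to a normal operator.
\end{lemma}

\begin{proof}
For $K$-admissible $t$, Lemma \ref{l6.1} gives
\begin{equation}\label{6.2}
\|R(t,z)\|\le CK/\dist(z,\sigma(H(t))).
\end{equation}
Let $t\to t_0$ and $z\notin\sigma(H(t_0))$. Then $R(t,z)\to R(t_0,z)$ in
norm, and the continuity of $F$ gives
$\liminf\dist(z,\sigma(H(t)))\ge\dist(z,\sigma(H(t_0)))$. So \eqref{6.2}
holds for all $t$, and every $t$ is $CK$-admissible. Lemma \ref{l6.1} now
applies to all $t$ with a uniform constant.

Let $\varphi$ be continuous on $\C$ with compact support. We claim that
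$\varphi(H(t))$ is norm continuous in $t$. Fix $t_0$ and a closed disc
containing the support of $\varphi$ whose boundary avoids $\sigma(H(t_0))$.
Surround the eigenvalues $\lambda_j$ of $H(t_0)$ in this disc by small
disjoint discs $U_j$. For $t$ near $t_0$, all eigenvalues of $H(t)$ in the
large disc lie in $\bigcup_jU_j$. Hence $\varphi(H(t))$ differs from
$\sum_j\varphi(\lambda_j)\chi_{U_j}(H(t))$ by at most a constant times the
largest oscillation of $\varphi$ on a disc $U_j$. Moreover,
$\chi_{U_j}(H(t))$ is a contour integral of the resolvent and tends to
$P(t_0,\lambda_j)$ as $t\to t_0$. This proves the claim.

By \eqref{6.1}, bounded pointwise convergence of $\varphi$ implies weak
convergence of $\varphi(H(t))$. Therefore $\varphi(H(t))$ is weakly
measurable in $t$ for every bounded Borel function $\varphi$. For Borel sets
$\sigma\subseteq\C$ define
\begin{equation}\label{6.3}
E(\sigma)=\cG^{-1}\bigg(\int^\oplus_{[0,2\pi]}\;
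\sum_{\lambda\in\sigma\cap\sigma(H(t))}P(t,\lambda)\,\frac{dt}{2\pi}\bigg)\cG.
\end{equation}
By Lemma \ref{l6.1} and dominated convergence, $E$ is a bounded, weakly
countably additive spectral measure with $E(\sigma(H))=I$. Approximating
uniformly by simple functions and using \eqref{di}, we get
\[
(H-z)^{-1}=\int_{\sigma(H)}(\lambda-z)^{-1}\,dE(\lambda),\qquad
z\notin\sigma(H).
\]
Choose $S$ as in (A1), so that $E_0=SES^{-1}$ consists of orthogonal
projections. Then $SHS^{-1}$ has the same resolvent as the normal operator
$\int\lambda\,dE_0(\lambda)$, and so the two operators coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3.1}]
By (A1), $(i)$ and $(ii)$ are equivalent. Lemma \ref{l5.1} shows that $(i)$
implies $(iii)$. Lemmas \ref{l5.1} and \ref{l6.2} show that $(iii)$ implies
$(iv)$, and Lemma \ref{l6.2} shows that $(iv)$ implies $(ii)$. Finally,
$(iv)$ and $(v)$ are equivalent by Lemma \ref{l4.4}.
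\end{proof}

\begin{proof}[Proof of Corollary \ref{c3.2}]
Necessity is clear. Conversely, the estimate and \eqref{di} give
$\|R(t,\lambda+i\varepsilon)\|\le C/\varepsilon$ for all $t$ and all real
$\lambda$. This implies Theorem \ref{t3.1}$(iv)$. So $H$ is similar to a
normal operator with real spectrum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3.3}]
At a simple zero $\lambda$ of $F(\cdot,\rho)$, the residue in \eqref{3.1} is
$\adj(\rho I-M(\lambda))/F^\bullet(\lambda,\rho)$. Thus \eqref{3.2} and Lemma
\ref{l4.4} provide a dense set of $K$-admissible $t$ for some $K$, and Lemma
\ref{l6.2} applies.

Conversely, Theorem \ref{t3.1}$(v)$ gives \eqref{3.2} at simple zeros. At a
multiple zero $\lambda$ the pole is still simple, so
$\adj(\rho I-M(z))=F(z,\rho)(\rho I-M(z))^{-1}$ vanishes at $\lambda$. Both
sides of \eqref{3.2} are then zero.
\end{proof}

\section{Proofs of Theorem \ref{t3.4} and Corollary \ref{c3.6}}\label{s7}

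The use of local expansions near the critical points of $\Delta$ follows
\cite[Sects.\ 6, 7]{GT09}. We need only the leading term of $M$, which is why
singular coefficients cause no difficulty.

\begin{proof}[Proof of Theorem \ref{t3.4}]
\emph{Step 1: $(i)$ is equivalent to $(ii)$.} We have
$F(z,\rho)=\rho^2-2\rho\Delta(z)+1$ and $F^\bullet=-2\rho\Delta^\bullet$.
Since $\Delta$ has only countably many critical values, Theorem \ref{t3.3}
applies. If $\Delta(\lambda)=\cos t$, then at $\lambda$
\[
\adj(e^{it}I-M)=(M-\Delta I)+i\sin t\,I,\qquad
\sin^2t=\det(M-\Delta I).
\]
As $M-\Delta I$ has trace zero, it follows that
$\|\adj(e^{it}I-M)\|_\lambda\asymp\|M-\Delta I\|_\lambda$. So \eqref{3.2} is
equivalent to \eqref{3.3}.

\emph{Step 2: bounded $\lambda$.} Let $\lambda_0\in\sigma(H)$ be a zero of
$\Delta^\bullet$ of order $p\ge1$. Since $\Delta$ is an open map, $\lambda_0$
is not isolated in $\sigma(H)$. If \eqref{3.3} holds near $\lambda_0$, then
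$M-\Delta I$ vanishes there to order at least $p$. Hence
$1-\Delta^2=\det(M-\Delta I)$ vanishes to order at least $2p$. It follows that
$\Delta(\lambda_0)=\pm1$, $M(\lambda_0)=\pm I$, and $p+1\ge2p$, so $p=1$.
Conversely, $p=1$ and $M(\lambda_0)=\pm I$ imply \eqref{3.3} near
$\lambda_0$.

Thus $(a)$ is equivalent to the validity of \eqref{3.3} on each compact
subset of $\sigma(H)$. It remains to show that $(b)$ is equivalent to
\eqref{3.3} for large $|\lambda|$. The last assertion of the theorem then
follows as well.

\emph{Step 3: asymptotics.} Write $z=\zeta^n$, with $\Re\zeta\ge0$ in the
Hill case, and put $\widehat M(\zeta)=UM(\zeta^n)U^{-1}$. Here
$U=\diag(1,\zeta^{-1})$ for \eqref{Hill}, and
$U=2^{-1/2}\big(\begin{smallmatrix}1&-1\\1&1\end{smallmatrix}\big)$ for
\eqref{Dirac}. In both cases $\widehat M$ is the monodromy matrix of a system
\[
Du=(\zeta\sigma_1+q+\zeta^{-1}\tilde q)u,\qquad
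\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad q\sigma_1=-\sigma_1q,
\]
with $q,\tilde q\in L^1_{\loc}$ independent of $\zeta$. The Dirichlet
eigenvalues correspond to the zeros of $\widehat M_{1,2}$.

Let $|\Re\zeta|\to\infty$ in a horizontal strip. By the Riemann--Lebesgue
lemma, $\Theta(x)=\int_0^xe^{-2i\zeta\sigma_1s}q(s)\,ds$ tends to zero
uniformly on $[0,\pi]$. The function $v=e^{-i\zeta\sigma_1x}u$ satisfies
$v'=i\Theta'v$, up to a term of $L^1$ norm $O(|\zeta|^{-1})\|v\|_\infty$.
Gronwall's inequality gives $\|v\|_\infty+\|v'\|_1\le C|v(0)|$, and
integration by parts then gives $v(\pi)=v(0)+o(1)|v(0)|$. Therefore
\begin{equation}\label{7.1}
\widehat M(\zeta)=\cos(\pi\zeta)I+i\sin(\pi\zeta)\sigma_1+o(1).
\end{equation}
By Cauchy's estimates, \eqref{7.1} may be differentiated.

Put $\widehat\Delta(\zeta)=\Delta(\zeta^n)$,
$\hat\sigma=\widehat\Delta^{-1}([-1,1])$, and
\[
\widehat X=\widehat M-\widehat\Delta I
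=\begin{pmatrix}a_1&a_2\\a_3&-a_1\end{pmatrix},\qquad\text{so that}\quad
\widehat\Delta^2-1=a_1^2+a_2a_3.
\]
For large $|\lambda|$, \eqref{3.3} is equivalent to
\begin{equation}\label{7.2}
\|\widehat X(\zeta)\|\le C|\widehat\Delta'(\zeta)|,\qquad
\zeta\in\hat\sigma,\ |\zeta|\text{ large}.
\end{equation}
By Lemma \ref{l4.1}, $\hat\sigma$ lies in a horizontal strip. By \eqref{7.1},
inequality \eqref{7.2} always holds outside the discs
$U_k=\{\zeta:|\zeta-k|\le1/4\}$.

\emph{Step 4: the disc $U_k$.} Let $|k|$ be large; we suppress the index $k$
where possible. By \eqref{7.1} and Hurwitz's theorem, $U_k$ contains exactly
two zeros $\hat\lambda^\pm$ of $\widehat\Delta^2-1$, one zero $\hat\mu$ of
$a_2$, and one zero $\hat\delta$ of $\widehat\Delta'$. All of them equal
$k+o(1)$. On $U_k$, the function $\widehat X$ is Lipschitz uniformly in $k$,
and
\begin{gather}
|\widehat\Delta'(\zeta)|\asymp|\zeta-\hat\delta|,\qquad
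|a_2(\zeta)|\asymp|\zeta-\hat\mu|,\label{7.3}\\
1-\widehat\Delta(\zeta)^2
=\pi^2\beta(\zeta)(\zeta-\hat\lambda^+)(\zeta-\hat\lambda^-).\label{7.4}
\end{gather}
Here $\beta(k+\xi)\to(\sin(\pi\xi)/(\pi\xi))^2$ uniformly for $|\xi|\le1/2$.
These facts follow from \eqref{7.1} on the circle $|\zeta-k|=1/2$ and the
maximum principle. Set
\[
\gamma=\hat\lambda^+-\hat\lambda^-,\qquad
\tau=\tfrac12(\hat\lambda^++\hat\lambda^-),\qquad
r=|\hat\mu-\hat\lambda^+|+|\hat\mu-\hat\lambda^-|,
\]
and $\varepsilon=\dist(\hat\delta,\hat\sigma\cap U_k)$.

Differentiating \eqref{7.4} at $\hat\delta$ gives
$|\hat\delta-\tau|\le C(|\hat\delta-\tau|^2+|\gamma|^2)$. Since
$\hat\delta-\tau\to0$, we obtain $|\hat\delta-\tau|\le C|\gamma|^2$. As
$\hat\lambda^\pm\in\hat\sigma$, it follows that
\begin{equation}\label{7.5}
|\hat\delta-\hat\lambda^\pm|\asymp|\gamma|,\qquad
\varepsilon\le C|\gamma|,\qquad |\gamma|\le r\asymp|\gamma|+|\hat\mu-\hat\delta|.
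\end{equation}

We claim that $\|\widehat X(\hat\delta)\|\asymp r$. The lower bound follows
from $|\hat\mu-\hat\delta|\le C|a_2(\hat\delta)|$ and
$|\gamma|^2\le C|1-\widehat\Delta(\hat\delta)^2|=C|\det\widehat X(\hat\delta)|$.
For the upper bound, evaluate $\widehat\Delta^2-1=a_1^2+a_2a_3$ and its
derivative at $\hat\mu$. This gives
$a_1(\hat\mu)^2=\widehat\Delta(\hat\mu)^2-1=O(r^2)$ and
\[
a_2'(\hat\mu)a_3(\hat\mu)=2\widehat\Delta(\hat\mu)\widehat\Delta'(\hat\mu)
-2a_1(\hat\mu)a_1'(\hat\mu)=O(r).
\]
Since $|a_2'(\hat\mu)|\ge c$, we get $\|\widehat X(\hat\mu)\|\le Cr$. The
Lipschitz bound then gives $\|\widehat X(\hat\delta)\|\le Cr$.

By \eqref{7.3} and the Lipschitz bound, \eqref{7.2} is equivalent to
$\|\widehat X(\hat\delta)\|\le C\varepsilon$ for all large $|k|$. By the claim
and \eqref{7.5}, this in turn is equivalent to
\begin{equation}\label{7.6}
r\le C|\gamma|\quad\text{and}\quad|\gamma|\le C\varepsilon
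\qquad\text{for all large }|k|.
\end{equation}

\emph{Step 5: elimination of $\varepsilon$.} Consider a sequence
$|k|\to\infty$ along which $\gamma\ne0$. We show that
$\varepsilon/|\gamma|\to0$ if and only if $\Re\gamma/|\gamma|\to0$. By
\eqref{7.4},
\[
f_k(\xi):=\frac{4}{\pi^2|\gamma|^2}
\Big(1-\widehat\Delta\big(\tau+\tfrac12\gamma\xi\big)^2\Big)
=\frac{\gamma^2}{|\gamma|^2}(\xi^2-1)(1+o(1))
\]
uniformly for $|\xi|\le1$. Recall also that $\hat\delta-\tau=o(|\gamma|)$.

If $\varepsilon/|\gamma|\to0$, there are $\xi_k\to0$ with
$\tau+\frac12\gamma\xi_k\in\hat\sigma$. Then $f_k(\xi_k)\ge0$, which forces
$\gamma^2/|\gamma|^2\to-1$. Conversely, if $\gamma^2/|\gamma|^2\to-1$, then
$f_k(\xi)\to1-\xi^2$, and Hurwitz's theorem provides $\xi_k\to0$ with
$f_k(\xi_k)=1$. At $\tau+\frac12\gamma\xi_k$ we then have
$1-\widehat\Delta^2=\pi^2|\gamma|^2/4\in(0,1)$. So this point lies in
$\hat\sigma$, and $\varepsilon=o(|\gamma|)$.

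It follows that the second inequality in \eqref{7.6} can be replaced by
$|\gamma|\le C|\Re\gamma|$. Since $|\Re\gamma|\le|\gamma|\le r$, condition
\eqref{7.6} is equivalent to $r\le C|\Re\gamma|$ for large $|k|$. For Dirac
operators this is \eqref{3.4}. For Hill operators,
\[
|\mu_k-\lambda_k^+|+|\mu_k-\lambda_k^-|=2k(1+o(1))\,r,\qquad
\Re(\lambda_k^+-\lambda_k^-)=2k(\Re\gamma+o(r)),
\]
so it is again equivalent to \eqref{3.4}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c3.6}]
Here $M(\zeta^2)$ is similar to
\[
\begin{pmatrix}1&0\\a&1\end{pmatrix}
\begin{pmatrix}\cos\pi\zeta&\zeta^{-1}\sin\pi\zeta\\
-\zeta\sin\pi\zeta&\cos\pi\zeta\end{pmatrix},\qquad\text{so}\quad
\widehat\Delta(\zeta)=\cos\pi\zeta+\frac{a}{2\zeta}\sin\pi\zeta.
\]
This product is never $\pm I$. Hence $(a)$ says that $\Delta^\bullet$ has no
zeros in $\sigma(H)$. Near $k$, the equation $\widehat\Delta=(-1)^k$ splits
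into $\zeta=k$ and $2\zeta\tan(\pi(\zeta-k)/2)=a$. Thus
\begin{equation}\label{7.7}
\mu_k=\lambda_k^-=k^2,\qquad\lambda_k^+=k^2+2a/\pi+o(1),
\end{equation}
and $(b)$ holds exactly when $\Re a\ne0$. This proves the first assertion.

Now let $\Re a>0$. Suppose that $\widehat\Delta(k+iy)=s\in[-1,1]$ with
$k\in\Z$ and $y\in\R\setminus\{0\}$. Solving for $a$ gives
\[
\Re a=-2y\,\frac{\cosh\pi y-(-1)^ks}{\sinh\pi y}<0,
\]
which is impossible. Also, $\widehat\Delta(0)=1+\pi a/2\notin[-1,1]$. For
integers $k\ne0$ we have $\widehat\Delta(k)=(-1)^k$ and
$\widehat\Delta'(k)=(-1)^k\pi a/(2k)\ne0$. So no zero of $\widehat\Delta'$ in
$\hat\sigma$ lies on the lines $\Re\zeta\in\Z$.

Fix $s\in(-1,1)$ and replace $a$ by $\theta a$, $0\le\theta\le1$. The same
computation shows that $\widehat\Delta-s$ has no zeros on these lines. It
also has no zeros with large $|\Im\zeta|$, uniformly in $\theta$. By the
argument principle, $\widehat\Delta-s$ has exactly one zero in each strip
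$k<\Re\zeta<k+1$, as it does for $\theta=0$. A zero of $\widehat\Delta'$ in
$\hat\sigma$ inside such a strip would produce at least two zeros, counted
with multiplicity, for some nearby $s\in(-1,1)$. Since
$\widehat\Delta'=2\zeta\Delta^\bullet(\zeta^2)$, we conclude that
$\Delta^\bullet\ne0$ on $\sigma(H)$.
\end{proof}

\section{Concluding Remarks}\label{s8}

\begin{remark}
For Hill operators, the absence of Jordan chains of all $H(t)$ excludes
singularities of the spectral projections at finite points \cite{GT09}. For
systems it does not. Let
\[
L=\begin{pmatrix}D^2&D\\0&2D^2\end{pmatrix}.
\]
Then $H(t)$ is the orthogonal sum of the matrices
$\big(\begin{smallmatrix}\xi^2&\xi\\0&2\xi^2\end{smallmatrix}\big)$,
$\xi\in t/\pi+2\Z$. The block with $\xi=0$ vanishes, and the others have
eigenprojections of norm $(1+\xi^{-2})^{1/2}$. So every $H(t)$ is similar to
a self-adjoint operator, but $\|P(t,(t/\pi)^2)\|\to\infty$ as $t\downarrow0$.
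Hence the bound in Theorem \ref{t3.1}$(iv)$ is not implied by semisimplicity,
even on compact parts of the spectrum.
\end{remark}

\begin{remark}
Inequality \eqref{3.4} has two parts. The bound
$|\mu_k-\lambda_k^\pm|\le C|\lambda_k^+-\lambda_k^-|$, for
$\lambda_k^+\ne\lambda_k^-$, is the Riesz basis criterion of \cite{GT12} and
\cite{DM12} for $H(0)$ and $H(\pi)$. The other part says that the segments
$[\lambda_k^-,\lambda_k^+]$ stay at a fixed angle from the vertical. Angular
conditions of this kind, imposed on Fourier coefficients, occur in the work of
Veliev \cite{Ve13}, \cite{Ve20}. By \eqref{7.7}, a Kronig--Penney operator
with $a\in i\R\setminus\{0\}$ satisfies the first part and violates the
second.
\end{remark}

\begin{remark}
We have not treated variable or nondiagonalizable leading coefficients, nor
spectral operators with a nonzero nilpotent part. Like those of \cite{GT09},
our conditions are stated in terms of spectral data rather than directly in
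terms of the coefficients.
\end{remark}

\appendix
\section{Spectral Operators and Auxiliary Theorems}\label{A}

A \emph{spectral measure} on a Hilbert space is a map $E$ from the Borel
subsets of $\C$ to bounded projections such that $E(\C)=I$,
$E(\sigma\cap\sigma')=E(\sigma)E(\sigma')$, and $E$ is countably additive.
Weak and strong countable additivity are equivalent here, and they imply that
$E$ is bounded. A closed operator is a \emph{spectral operator of scalar
type} if, for some spectral measure $E$, it is given by
$f\mapsto\lim_{R\to\infty}\int_{|\lambda|\le R}\lambda\,dE(\lambda)f$ on the
set of all $f$ for which this limit exists \cite{DS}. We have used the
following classical results.

\smallskip
(A1) (Wermer \cite{We54}; see also \cite[Sect.\ XV.6]{DS}.) For each spectral
measure $E$ there is a bounded and boundedly invertible $S$ such that all
$SE(\sigma)S^{-1}$ are orthogonal projections. Consequently, an operator is
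spectral of scalar type if and only if it is similar to a normal operator.

\smallskip
(A2) (Carleson; see \cite[Ch.\ II]{Gar}.) Let $\mu$ be a positive measure on
the upper half-plane with $\mu([x,x+\ell]\times(0,\ell])\le C\ell$ for all
$x\in\R$ and $\ell>0$. Then for all $f\in L^2(0,\infty)$,
\[
\int\Big|\int_0^\infty e^{iws}f(s)\,ds\Big|^2d\mu(w)
\le C'\int_0^\infty|f(s)|^2\,ds.
\]

\smallskip
(A3) (Schur, Weyl; see \cite[Ch.\ II]{GK}.) The eigenvalues $\lambda_j$ of a
Hilbert--Schmidt operator $S$ satisfy
$\sum_j|\lambda_j|^2\le\|S\|_{\rm HS}^2$.

\smallskip
(A4) (Hadamard, Phragm\'en--Lindel\"of; see \cite{Le96}.) If a quotient of
entire functions of order at most one is entire, then it has order at most
one. An entire function of order at most one is constant if it is bounded on
finitely many rays that divide $\C$ into sectors of opening less than $\pi$.

\end{document}
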